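\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCD}{\mathrm{CD}}
\newcommand{\HH}{\mathcal{H}_0}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nonnegative curvature outside a finite subset: a short proof]{Bounded harmonic functions on graphs with nonnegative curvature outside a finite subset: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and M\"unch bounded the dimension of the space of bounded harmonic functions on a graph of bounded geometry whose Bakry-\'Emery or Ollivier curvature is nonnegative outside a ball. We derive the same bound, under weaker assumptions on the weights, directly from the definitions of the two curvatures. Both cases reduce to one elementary lemma on subharmonic functions. The proof uses no Gromov-Hausdorff limit, no transport plan and no earlier Liouville theorem.
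\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Yau \cite{Yau75}, a complete Riemannian manifold of nonnegative Ricci curvature carries no nonconstant positive harmonic function. If the curvature is allowed to be negative on a compact set, then nonconstant bounded harmonic functions may appear. The bounded harmonic functions still form a space of finite dimension, as shown by Donnelly \cite{Don86}, and Li and Tam \cite{LT92} estimated this dimension. Hua and M\"unch \cite{HM22} obtained the counterpart of these results for graphs. The purpose of this paper is to give a short, self-contained proof of their theorem.

Throughout, $G=(V,E,m,w)$ is a \emph{weighted graph}: $(V,E)$ is a connected, locally finite, simple graph with at least two vertices, and $m:V\to(0,\infty)$ and $w:E\to(0,\infty)$ are weights. We write $x\sim y$ for adjacent vertices, $d$ for the combinatorial distance, and $B_R(x)$ and $S_R(x)$ for the closed ball and the sphere of radius $R$ about $x$. The \emph{boundary} $\partial\Omega$ of $\Omega\subset V$ consists of the vertices outside $\Omega$ having a neighbour in $\Omega$. Thus $\partial B_R(x)=S_{R+1}(x)$. The Laplacian of $f:V\to\R$ is
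$$\Delta f(x):=\sum_{y\sim x}q(x,y)\,(f(y)-f(x)),\qquad q(x,y):=\frac{w(x,y)}{m(x)}.$$
We call $f$ harmonic if $\Delta f=0$ and subharmonic if $\Delta f\geq0$, on all of $V$ unless a subset is specified. The bounded harmonic functions form a vector space $\HH(G)$.

We consider two notions of curvature, both recalled in Subsection~\ref{subsec:curv}. The first is due to Bakry and \'Emery \cite{BE85}; see \cite{LY10} for graphs. The second is due to Ollivier \cite{Oll09}, and is taken in the form of \cite{LLY11,MW19}. When the curvature is nonnegative everywhere and the weights are suitably controlled, $\HH(G)$ contains only the constants. This was shown by Hua \cite{Hua19} for the first notion, and by Jost, M\"unch and Rose \cite{JMR19} and M\"unch \cite{Mun19} for the second. Liouville theorems for positive harmonic functions have recently appeared in \cite{DLZ26a,BCH26}, again under a curvature bound on the whole graph.

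\begin{defi}\label{def:rates}
For a weighted graph $G$, put
$$D:=\sup_{x\in V}\sum_{y\sim x}q(x,y),\qquad q_{\min}:=\inf_{x\sim y}q(x,y).$$
As in \cite{HM22}, $G$ has \emph{bounded geometry} if, for some $C$, each vertex has at most $C$ neighbours and all values of $m$ and $w$ lie in $[C^{-1},C]$. In that case $D\leq C^3$ and $q_{\min}\geq C^{-2}$.
\end{defi}

We prove the following two statements, in which $\Omega\subsetneq V$ is finite and nonempty.

\begin{thm}\label{thm:BE}
If $D<\infty$ and $G$ satisfies $\CCD(0,\infty)$ outside $\Omega$, then
$$\dim\HH(G)\leq\sharp\,\partial\Omega.$$
\end{thm}

\begin{thm}\label{thm:Oll}
If $D<\infty$, $q_{\min}>0$ and $G$ has nonnegative Ollivier curvature outside $\Omega$, then
$$\dim\HH(G)\leq\sharp\,\partial\Omega.$$
\end{thm}

For a graph of bounded geometry and $\Omega=B_{R_0}(x_0)$, they give
$$\dim\HH(G)\leq\sharp S_{R_0+1}(x_0)<\infty,$$
which is the content of \cite[Theorems~1.2 and~1.3]{HM22}. (The condition $\Omega\neq V$ is automatic for infinite graphs. It is implicit in \cite{HM22}, since the constants violate the bound when the sphere is empty.)

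The only earlier proof known to us is that of \cite{HM22}. It establishes a compactness theorem for weighted graphs and the stability of both curvature conditions under limits. The Liouville theorems of \cite{Hua19,JMR19}, applied on the limit graphs, then show that the gradient of any $u\in\HH(G)$ decays at infinity. Finally, a maximum principle for the gradient shows that $u$ is determined by its values near $\Omega$. In the Ollivier case, both the Liouville theorem and the maximum principle rest on the construction of special optimal transport plans in \cite{JMR19}.

We keep from \cite{HM22} the reduction to a unique continuation property, but prove that property directly. Lemma~\ref{lem:key} says that a subharmonic function $h$ is nonpositive as soon as it lies below the squared gradient $\Gamma(f)$ of a bounded subharmonic function $f$. Suppose that $u\in\HH(G)$ has zero gradient wherever the curvature is negative. For Bakry-\'Emery curvature, we apply the lemma to $f=u$ and $h=\Gamma(u)$. For Ollivier curvature, we scale $u$ so that its Lipschitz constant slightly exceeds $1$, take for $f$ the least $1$-Lipschitz majorant of $u$, and take for $h$ a multiple of $f-u$. The theorem of \cite{JMR19}, and that of \cite{Hua19} for bounded Laplacians, come out as special cases.

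Several ingredients have precedents. The subharmonicity of $\Gamma(u)$ outside $\Omega$ is used in \cite{HM22}. Lemma~\ref{lem:key} rests on the classical bound for the quadratic variation of a bounded submartingale, and is a discrete-time relative of the reverse Poincar\'e argument in \cite{Hua19}. Extremal Lipschitz extensions are used in \cite{JMR19,HM21}, and the monotonicity of $\Delta f$ along a path on which $f$ has maximal slope is used in \cite{MW19,HM21,DLZ26b}. The majorant $f$ is a Hopf-Lax transform of $u$, and Mondino and Semola \cite{MS21} showed that such transforms propagate Laplacian bounds on manifolds and $\mathrm{RCD}$ spaces with a lower Ricci bound. What we believe to be new is the comparison of $f-u$ with $\Gamma(f)$, together with the scaling that keeps the relevant paths away from the negatively curved edges.

The bound on the number of ends in \cite[Corollary~1.4]{HM22} follows as well.

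\begin{coro}\label{coro:ends}
Under the hypotheses of either theorem, $G$ has at most $\sharp\,\partial\Omega$ non-parabolic ends.
\end{coro}

Section~\ref{sec:prelim} contains the lemma and the definitions of curvature. The two theorems are proved in Section~\ref{sec:harm}, and the corollary in Section~\ref{sec:ends}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subharmonic functions}
We write $\|f\|_\infty:=\sup_V|f|$, and
$$|\nabla f|_\infty:=\sup_{x\sim y}|f(y)-f(x)|$$
for the Lipschitz constant of $f$ with respect to $d$. Set $2\Gamma(f,g):=\Delta(fg)-f\Delta g-g\Delta f$ and $\Gamma(f):=\Gamma(f,f)$, so that
$$\Gamma(f)(x)=\frac12\sum_{y\sim x}q(x,y)\,(f(y)-f(x))^2.$$
If $D<\infty$, we put $P:=I+D^{-1}\Delta$. Then $Pf(x)$ is a convex combination of the values of $f$ on the finite set $B_1(x)$. Hence $P$ acts on all functions on $V$, preserves inequalities and fixes constants.

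\begin{lemma}\label{lem:key}
Assume $D<\infty$. Let $f$ and $h$ be subharmonic, with $f$ bounded and $h\leq\Gamma(f)$. Then $h\leq0$.
\end{lemma}

\begin{proof}
Adding a constant, we may assume $f\geq0$. Then
$$P(f^2)-f^2=\frac2D\big(f\Delta f+\Gamma(f)\big)\geq\frac2D\,h.$$
Since $Ph\geq h$, we have $P^kh\geq h$ for all $k\geq 0$. Therefore
$$\frac{2n}{D}\,h\leq\frac2D\sum_{k=0}^{n-1}P^kh\leq P^n(f^2)-f^2\leq\|f\|_\infty^2.$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Curvature conditions}\label{subsec:curv}
The condition $\CCD(0,\infty)$ holds at a vertex $x$ if
\begin{equation}\label{eq:CD}
\Gamma_2(f)(x):=\frac12\Delta\Gamma(f)(x)-\Gamma(f,\Delta f)(x)\geq0\quad\text{for all }f:V\to\R.
\end{equation}
For the Ollivier curvature of an edge $\{x,y\}$ we use, as \cite{HM22} does, the formula of \cite[Theorem~2.1]{MW19}, which may be taken as the definition:
\begin{equation}\label{eq:kappa}
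\kappa(x,y):=\inf\big\{\Delta f(x)-\Delta f(y):\ |\nabla f|_\infty=1,\ f(y)-f(x)=1\big\}.
\end{equation}
Replacing $f$ by $-f$ shows that $\kappa(x,y)=\kappa(y,x)$.

\begin{defi}[\cite{HM22}]
The graph $G$ \emph{satisfies $\CCD(0,\infty)$ outside $\Omega$} if \eqref{eq:CD} holds at every $x\notin\Omega$. It has \emph{nonnegative Ollivier curvature outside $\Omega$} if $\kappa(x,y)\geq0$ whenever $x\sim y$ and $x,y\notin\Omega$.
\end{defi}

\section{Bounded harmonic functions}\label{sec:harm}

For each curvature, we show that a bounded harmonic function is constant if its gradient vanishes wherever the curvature is negative. The negatively curved set may be infinite here. Its finiteness matters only for counting dimensions.

\subsection{Bakry-\'Emery curvature}

\begin{prop}\label{prop:BE}
Assume $D<\infty$. Let $u\in\HH(G)$ satisfy $\Gamma(u)(x)=0$ at every vertex $x$ where $\CCD(0,\infty)$ fails. Then $u$ is constant.
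\end{prop}

\begin{proof}
Where \eqref{eq:CD} holds, it gives $\Delta\Gamma(u)\geq0$ because $\Delta u=0$. At every other vertex the nonnegative function $\Gamma(u)$ vanishes, so $\Delta\Gamma(u)\geq0$ there too. Lemma~\ref{lem:key} with $f=u$ and $h=\Gamma(u)$ gives $\Gamma(u)=0$. As $G$ is connected, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
We show that the restriction map $\HH(G)\to\R^{\partial\Omega}$ is injective. Let $u\in\HH(G)$ vanish on $\partial\Omega$. Then
\begin{equation}\label{eq:vanish}
u=0\quad\text{on }\Omega\cup\partial\Omega
\end{equation}
by the usual maximum principle. Indeed, if $M:=\max_\Omega u$ were positive, then by harmonicity the set $\{x\in\Omega:u(x)=M\}$ would contain all neighbours of its elements, forcing $\Omega=V$; and the same applies to $-u$. By \eqref{eq:vanish}, $\Gamma(u)=0$ on $\Omega$. So $u$ is constant by Proposition~\ref{prop:BE}, and hence zero.
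\end{proof}

\subsection{Ollivier curvature}

\begin{prop}\label{prop:Oll}
Assume $D<\infty$ and $q_{\min}>0$. Let $u\in\HH(G)$ satisfy $u(x)=u(y)$ for every edge $\{x,y\}$ with $\kappa(x,y)<0$. Then $u$ is constant.
\end{prop}

\begin{proof}
Suppose not. Normalize $u$ so that $u\geq0$ and $|\nabla u|_\infty=1$, and then multiply it by $1+\eps$ for a small $\eps>0$. In this way we arrange that
$$u\geq0,\qquad|\nabla u|_\infty=1+\eps,\qquad\eps\|u\|_\infty<1.$$
Define
$$f(x):=\max_{y\in V}\big(u(y)-d(x,y)\big).$$
The maximum is attained because $u$ is bounded and balls are finite. The function $f$ is $1$-Lipschitz, and $u\leq f\leq\|u\|_\infty$.

We claim that $f$ is subharmonic. Fix $x$, a vertex $y$ attaining the maximum, and a shortest path $x=z_0\sim\dots\sim z_n=y$, where $n=0$ is allowed. Then
$$n=u(y)-f(x)\leq u(y)-u(x)\leq\|u\|_\infty.$$
Every edge of the path has $\kappa\geq0$. Otherwise $u$ would be constant on one of its edges, giving
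$$n\leq u(y)-u(x)\leq(n-1)(1+\eps)\leq n-1+\eps\|u\|_\infty<n.$$
Moreover, $f(x)+n=u(y)\leq f(y)\leq f(x)+n$. So $f(y)=u(y)$, and $f$ increases by exactly $1$ along each edge of the path. Applying \eqref{eq:kappa} to these edges, we get
$$\Delta f(x)=\Delta f(z_0)\geq\dots\geq\Delta f(z_n)=\Delta(f-u)(y)\geq0,$$
where the last inequality holds because $f-u$ is nonnegative and vanishes at $y$. The claim follows.

If $f(x)>u(x)$, then $n\geq1$ above, and the edge $\{x,z_1\}$ gives $\Gamma(f)(x)\geq q_{\min}/2$. Since $0\leq f-u\leq\|u\|_\infty$, the subharmonic function
$$h:=\frac{q_{\min}}{2\|u\|_\infty}\,(f-u)$$
therefore satisfies $h\leq\Gamma(f)$ everywhere. Lemma~\ref{lem:key} yields $f=u$. Thus $u$ is $1$-Lipschitz, contradicting $|\nabla u|_\infty=1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Oll}]
Let $u\in\HH(G)$ vanish on $\partial\Omega$, so that \eqref{eq:vanish} holds as before. An edge with $\kappa<0$ has an endpoint in $\Omega$, and hence $u$ vanishes at both of its endpoints. By Proposition~\ref{prop:Oll}, $u$ is constant, and so zero. Thus the restriction map $\HH(G)\to\R^{\partial\Omega}$ is injective.
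\end{proof}

\begin{rem}
By Proposition~\ref{prop:Oll}, a bounded harmonic function is determined up to a constant by its increments along the negatively curved edges. So $D<\infty$ and $q_{\min}>0$ also imply
$$\dim\HH(G)\leq1+\sharp\{e\in E:\kappa(e)<0\}.$$
\end{rem}

\section{Ends and bounded harmonic functions}\label{sec:ends}

We use the terminology of \cite{HM22}. An \emph{end} with respect to a finite set $K\subset V$ is an infinite connected component $\Pi$ of $V\setminus K$. It is \emph{non-parabolic} if it has a \emph{barrier}, that is, a positive function on $\Pi\cup\partial\Pi$ which is harmonic on $\Pi$, equals $1$ on $\partial\Pi$, and has lower limit less than $1$ at infinity. The number $N^0(G)$ of non-parabolic ends of $G$ is the supremum over $K$ of the number of such ends.

Corollary~\ref{coro:ends} follows from the known inequality $N^0(G)\leq\dim\HH(G)$, see \cite[Section~4]{HM22}. For completeness we prove it when $D<\infty$, using Grigor'yan's argument with massive sets \cite{Gri90}.

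\begin{proof}[Proof of Corollary~\ref{coro:ends}]
Let $\Pi_1,\dots,\Pi_N$ be distinct non-parabolic ends with respect to some $K$, with barriers $b_1,\dots,b_N$. Put $g_i:=c_i\max\{1-b_i,0\}$ on $\Pi_i$ and $g_i:=0$ elsewhere, where $c_i>0$ is chosen so that $\sup g_i=1$. Each $g_i$ is subharmonic: at any vertex it either takes its minimum value $0$, or touches the harmonic function $c_i(1-b_i)$ from above. The supports are disjoint, so $\sum_ig_i\leq1$.

It follows that $P^ng_i$ increases, as $n\to\infty$, to a harmonic function $u_i\geq g_i\geq 0$, and that $\sum_iu_i\leq1$. Along a sequence of vertices on which $g_j\to1$, we therefore have $u_j\to1$ and $u_i\to0$ for $i\neq j$. Hence $u_1,\dots,u_N$ are linearly independent in $\HH(G)$, and Theorem~\ref{thm:BE} or Theorem~\ref{thm:Oll} gives $N\leq\sharp\,\partial\Omega$.
\end{proof}

\end{document}
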